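# Effect of an Attractive Tail on the Critical Temperature of a Dilute Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions are expected to raise the critical temperature of a dilute Bose gas whenever the scattering length is positive. Rigorous bounds on this shift have so far required a potential that is repulsive at all distances. We prove a bound for a hard core with an attractive well and a van der Waals tail, provided that no frozen arrangement of atoms can bind a further atom. At low density $n$ the relative shift is at most $2.82\,(an^{1/3})^{1/2}$, where $a$ is the scattering length of the repulsive part. The bound also holds for every repulsive potential of finite range, where it lowers the best published coefficient, 3.52.

Thirty years after the first condensates were made in alkali vapors, the critical temperature $T_c$ of the homogeneous gas is well understood at the level of effective field theory. Bijlsma and Stoof [1] concluded from a renormalization group flow that $T_c$ exceeds the ideal gas value $T_0$ for any potential with a positive scattering length. The shift was later traced to a classical field theory [2], whose simulation gives $T_c/T_0-1\simeq1.3\,an^{1/3}$ [3]. The next order is known as well [4]. These calculations are not proofs for the microscopic Hamiltonian.

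The published rigorous results are upper bounds of the form $T_c/T_0-1\le[A+o(1)](an^{1/3})^{1/2}$. Seiringer and Ueltschi [5] obtained $A=5.09$. Nam, Nguyen, Stuhl and Suhov [6] recently reached $A=3.52$, the value for which Huang [7] had predicted equality. Both proofs need a nonnegative potential, because they dominate the density matrix by that of the ideal gas at the same fugacity.

Atoms, however, attract each other at long distances, and the argument then fails. Bounding the attraction by its maximum, as in cluster expansions [8], restricts the fugacity to values that are exponentially small in $1/T$. Shallow wells have been treated for the ground-state energy [9], but to our knowledge not near the transition. We show here that such a gas stays normal up to a fugacity very close to one, and that the resulting bound has $A=2.81\ldots$

We set $\hbar=2m=k_B=1$, $\beta=1/T$, $\lambda=(4\pi\beta)^{1/2}$ and $\zeta=\zeta(3/2)$, so that $T_0=4\pi(n/\zeta)^{2/3}$. The Hamiltonian is $-\sum_i\Delta_i+\sum_{i<j}v(x_i-x_j)$ in a cube of volume $V$ with Dirichlet walls. The radial potential has positive and negative parts, $v=v_+-v_-$. The repulsive part $v_+$ vanishes beyond a radius $R_0$ and has scattering length $a>0$. If $v_-=0$, nothing more is assumed.

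Otherwise we require a hard core, $v=\infty$ for $|x|<\sigma$, and a tail obeying $v_-(x)\le C_6/|x|^6$. Call a finite set $Y$ admissible if its points are at least $\sigma$ apart, and put $W_Y(x)=\sum_{y\in Y}v_-(x-y)$. This function is bounded by a constant $W_m$ independent of $Y$. Our assumption is that, for some $p>1$,

$$p\int W_Y\,\phi^2\le\int|\nabla\phi|^2 \tag{1}$$

for all admissible $Y$ and all real $\phi\in H^1(\mathbb R^3)$ that vanish on the cores $|x-y|<\sigma$, $y\in Y$. The attraction may thus come arbitrarily close to the strength at which frozen atoms first bind another atom.

Under these conditions we prove the following. *For each $\epsilon>0$ there is an $n_0>0$ such that, if $n<n_0$ and*

$$\frac{T}{T_0}\ge1+\Big(\frac{16}{3\zeta^{2/3}}+\epsilon\Big)(an^{1/3})^{1/2},\qquad \frac{16}{3\zeta^{2/3}}=2.8117\ldots, \tag{2}$$

*then every sequence of grand canonical states whose density tends to $n$ as $V\to\infty$ has, for large $V$, a one-particle density matrix $\gamma(x,y)\le Ce^{-\alpha|x-y|}$. The constants $C$ and $\alpha>0$ do not depend on $V$.* In particular there is no condensate.

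As in Ref. [5], we first find a fugacity below which $\gamma$ decays, and then bound the density at that fugacity from below. Throughout, $o(1)$ refers to $\lambda\to\infty$ at fixed potential.

We use the Feynman–Kac representation [8]. Let $P_t$ be the kernel of $e^{t\Delta}$, and let $dW^t_{xy}$ be the Wiener measure of paths from $x$ to $y$ that stay in the box. A path of duration $k\beta$ consists of $k$ legs of duration $\beta$, and legs interact through $v$ at equal times modulo $\beta$. At fugacity $z$, the partition function $Z$ is the integral of $e^{-U(\eta)}$ over unordered collections $\eta$ of loops. Each loop carries the measure $d\mu=\sum_k(z^k/k)\,dx\,dW^{k\beta}_{xx}$, and $U$ is the total interaction. Writing $\langle\cdot\rangle$ for the average over $\eta$, we have

$$\gamma(x,y)=\sum_{k\ge1}z^k\int dW^{k\beta}_{xy}(\omega)\,\big\langle e^{-U(\omega|\eta)}\big\rangle . \tag{3}$$

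Here $U(\omega|\eta)$ is the interaction of the legs of $\omega$ with each other and with $\eta$.

We first consider $v_-\ne0$ and show that Eq. (1) survives the insertion of a slowly varying weight. Let $W^r_Y$ be $W_Y$ with $v_-$ cut off at distance $r$, and fix $p'<p$. Suppose that $G>0$ satisfies $|\nabla\ln G|\le\kappa$, and that $\kappa e^{4\kappa r}$ is below a small constant depending only on $v$ and $p'$. We claim that

$$p'\int G\,W^r_Y\,\phi^2\le\int G\,|\nabla\phi|^2 \tag{4}$$

for every admissible $Y$ and every $\phi\in H^1_{\rm loc}$ that vanishes on the cores.

To prove this, take $R\ge\sigma$ and a cube $Q$ of side $L>2R$. Keep only the set $Y_Q$ of points of $Y$ that lie in $Q$ at a distance greater than $R$ from its faces. Extend $\phi$ and $Y_Q$ to all of space by reflection, which keeps the points $\sigma$ apart. Apply Eq. (1) to $\phi$ times a smooth cutoff on a scale $\ell$, divide by $\ell^3$, and let $\ell\to\infty$. The result is

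$$p\int_QW^R_{Y_Q}\phi^2\le\int_Q|\nabla\phi|^2 .$$

On $Q$ the weight $G$ varies by at most a factor $e^{2\kappa L}$. We sum over a grid of cubes and average over its translations, as in the sliding method of Ref. [10]. Each point of $Y$ is kept with probability $(1-2R/L)^3$, so

$$\int G\,W^R_Y\phi^2\le\frac{e^{2\kappa L}}{p\,(1-2R/L)^3}\int G\,|\nabla\phi|^2 . \tag{5}$$

The rest of the tail is controlled by the cores, in the spirit of Dyson's lemma [11]. Integrating outward from the core at $y$ and using the Cauchy–Schwarz inequality gives

$$\int_{|x-y|<s}\phi^2\le\frac{s^4}{4}\int_{|x-y|<s}\frac{|\nabla\phi|^2}{|x-y|^2}.$$

For $x$ outside the cores, the sum of $|x-y|^{-2}$ over the points of $Y$ within distance $s$ is at most $Cs/\sigma^3$. The part of $v_-$ in the shell $s/2<|x|\le s$ therefore contributes at most

$$C\,C_6\,\frac{e^{2\kappa s}}{\sigma^3s}\int G\,|\nabla\phi|^2 . \tag{6}$$

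Summing over $s=2R,4R,\dots<2r$ adds at most $C/R+C\kappa e^{4\kappa r}$ to the coefficient in Eq. (5). Choosing first $R$ and then $L$ large proves Eq. (4).

Taking $G=1$ has two useful consequences. First, summing Eq. (6) from $s=2\sigma$ shows that Eq. (1) holds whenever $C_6/\sigma^4$ is below a numerical constant. Second, the scattering length $a_v$ of the full potential is given by $8\pi a_v=\inf\int(2|\nabla\phi|^2+v\phi^2)$, with $\phi\to1$ at infinity. Equation (4) for a single core absorbs $v_-$ into half of the gradient term, so $a/2\le a_v\le a$. The full scattering length is therefore positive.

Next we let the obstacles move. Fix $\theta\in(0,1)$. Let $Y_t$ be a family of admissible sets whose points move continuously, with new points allowed to appear at finitely many times. Let $E_x$ denote the mean over free Brownian motion from $x$ with generator $\Delta$. We claim that, for large $\lambda$ and $\theta\beta\le t_1\le\beta$,

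$$E_x\Big[\chi\,\exp\Big(p'\int_{\theta\beta}^{t_1}W_{Y_t}(\omega_t)\,dt\Big)\Big]\le e^{\delta},\qquad \delta=\frac{C\sigma}{\lambda\,[\ln(\lambda/\sigma)]^{3/4}} . \tag{7}$$

Here $\chi$ indicates that the path avoids the cores during $[\theta\beta,t_1]$. The bound is uniform in $x$ and in the number and motion of the obstacles. The essential point is that $\delta=o(a/\lambda)$, although the exponent can be of order $\beta W_m$.

Choose $r=\lambda[\ln(\lambda/\sigma)]^{1/4}$. Since $W_Y-W^r_Y\le C/r^3$, the far tail adds at most $C\beta/r^3$ to the exponent, which is of the size allowed in Eq. (7). For the remainder we set $x=0$ and introduce the weight

$$G_t=P_t+\varepsilon\,P_t*\varrho,\qquad \varrho(y)=\frac{e^{-|y|/\lambda}}{8\pi\lambda^3},\qquad\varepsilon=\frac{\sigma^2}{\lambda^2}.$$

It solves the heat equation and has integral $1+\varepsilon$.

The second term of $G_t$ keeps the logarithmic gradient bounded. For $\theta\beta\le t\le\beta$ we have $|\nabla P_t*\varrho|\le\lambda^{-1}P_t*\varrho$ and $P_t*\varrho\ge c\varrho$. Moreover $|\nabla P_t|\le C|y|P_t/\lambda^2$. For $|y|\ge\lambda[\ln(1/\varepsilon)]^{1/2}$, the Gaussian decay of $P_t$ makes the last quantity at most $C\varepsilon\varrho/\lambda$. Hence

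$$|\nabla\ln G_t|\le\kappa=C\lambda^{-1}[\ln(\lambda/\sigma)]^{1/2}.$$

Because $\kappa e^{4\kappa r}\to0$, Eq. (4) applies.

Suppose first that $Y_t$ is piecewise constant. Let $u_t$ be the density of the weighted surviving paths. It starts from $u_{\theta\beta}=P_{\theta\beta}\le G_{\theta\beta}$ and solves $\partial_tu=\Delta u+p'W^r_{Y_t}u$, with Dirichlet conditions on the cores. We monitor its quadratic relative entropy [12]. With $\phi=u/G$, integration by parts gives

$$\frac{d}{dt}\int\frac{u^2}{G}=-2\int G\,|\nabla\phi|^2+2p'\int G\,W^r_{Y_t}\phi^2\le0 . \tag{8}$$

When the obstacles jump, $u$ is set to zero on the new cores, which can only lower $\int u^2/G$. Therefore

$$\int u_{t_1}\le\Big(\int G_{t_1}\Big)^{1/2}\Big(\int u_{t_1}^2/G_{t_1}\Big)^{1/2}\le1+\varepsilon .$$

A general motion is treated by freezing $Y_t$ on finer and finer time partitions. The time integrals of $W$ converge in mean, hence almost surely along a subsequence. The path touches a core without entering it with probability zero. Indeed, $\omega_{\theta\beta}$ has a density and is independent of the later increments, and the points at distance exactly $\sigma$ from a compact set form a null set. Fatou's lemma now gives Eq. (7).

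We apply this estimate to the open path in Eq. (3), at fixed $\eta$. At time $t$ its obstacles $Y_t$ are the legs of $\eta$ together with its own earlier positions $\omega_{t-\beta},\omega_{t-2\beta},\dots$ This counts each interacting pair once. Let $\chi_j$ indicate that no core is entered up to time $j\beta$, and put $A_j=\int_0^{j\beta}W_{Y_t}(\omega_t)\,dt$. Dropping the walls and the finite part of $v_+$ gives $e^{-U(\omega|\eta)}\le\chi_ke^{A_k}$.

The self-attraction of the path causes no further difficulty. If the path has survived until $t_0$, its obstacles throughout $[t_0,t_0+\beta]$ are admissible and are already determined by its past. Equation (7) can thus be applied to successive blocks of duration $\beta$.

Equation (7) omits the first fraction $\theta$ of each block, and we repair this by shifting the blocks. Choose $q>1$ and an integer $J$ with $p'=qJ/(J-1)<p$, and set $\theta=1/J$. For $i=0,\dots,J-1$, let the blocks begin at the times $(l+i/J)\beta$ with $l=0,1,\dots$ Let $A^{(i)}$ be the attraction collected up to time $j\beta$ outside their omitted parts. Every time $t\ge\beta$ is omitted for exactly one $i$, so on surviving paths

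$$A_j\le\beta W_m+\frac1{J-1}\sum_iA^{(i)} .$$

Successive conditioning gives $E_x[\chi_je^{p'A^{(i)}}]\le e^{j\delta}$ for each $i$. Hölder's inequality then yields

$$E_x\big[\chi_j\,e^{qA_j}\big]\le e^{q\beta W_m}\,e^{j\delta}. \tag{9}$$

The last leg in Eq. (3) is bounded by $e^{\beta W_m}P_\beta(\omega_{j\beta}-y)$, with $j=k-1$. For small $\alpha$ this is at most $C_\beta e^{-\alpha|x-y|}e^{\alpha|\omega_{j\beta}-x|}$. Applying Hölder's inequality once more, with Eq. (9) for one factor and a Gaussian integral for the other, we find

$$\gamma(x,y)\le C_\beta\,e^{-\alpha|x-y|}\sum_{j\ge0}z^je^{j(\delta+C\alpha^2\beta)} . \tag{10}$$

Correlations thus decay exponentially, uniformly in $V$, for all $z\le z_*=e^{-2\delta}$. If $v_-=0$, the same conclusion follows at once from Eq. (3), and we take $\delta=(a/\lambda)^2$.

We now turn to the density $n_*$ at fugacity $z_*$. The obstacle here is the background $\eta$, whose loops attract each other and are no longer dominated by those of the ideal gas. We replace that domination by an exponential moment estimate.

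Apply Eq. (1) to each particle $i$, with $Y=\{x_j:j<i\}$. This shows that the Hamiltonian with potential $qv$ is at least $1-q/p$ times the kinetic energy. For $v_-=0$ this is trivial for any $1<q<p$. The corresponding partition function $Z_q$ therefore obeys

$$\ln Z_q\le CzV/\lambda^3\qquad(z\le1), \tag{11}$$

and the same bound holds for $Z$. Let $F(\eta)=\sum_{\omega\in\eta}F(\omega)$ and $q'=q/(q-1)$. Jensen's inequality gives $\langle F\rangle\le q'\ln\langle e^{F/q'}\rangle$. Hölder's inequality and $Z\ge1$ then give

$$\langle F\rangle\le\int e^{F(\omega)}d\mu(\omega)+\frac{q'}{q}\ln Z_q . \tag{12}$$

Following Ref. [6], we cut every leg into $M$ slices of duration $\tau=\beta/M$. We take $M$ even and let both $M$ and $\tau$ tend to infinity with $\lambda$. For two path segments $f$ and $g$ of duration $\tau$, define

$$D(f,g)=\int dy\,\Big\{1-\exp\Big[-\int_0^\tau v_+\big(y+f(t)-g(t)\big)\,dt\Big]\Big\}.$$

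Let $b(g)$ be the mean of $D$ over a free Brownian motion $f$. It depends only on the increments of $g$. If $g$ is also a free Brownian motion, the mean of $b$ is $8\pi\tau a(\tau)$, where $a(\tau)\to a$ as $\tau\to\infty$ [5,6].

We also need the fluctuations of $b$. The quantity $D$ is at most the volume of the $R_0$-neighborhood of the path $f-g$. This neighborhood is covered by balls of radius $2R_0$, with a new ball each time $f-g$ has moved a further distance $R_0$. The waiting times are independent and identically distributed, so the number of balls needed in a time $R_0^2$ has a geometric tail. Splitting $\tau$ into such intervals and using convexity gives $Ee^{cb/\tau}\le C$ for all $\tau\ge R_0^2$. Consequently, for small $s$,

$$\ln Ee^{sb/\tau}\le8\pi a(\tau)\,s+Cs^2 . \tag{13}$$

Now fix a large $K$ and choose

$$F(\omega)=\frac{K}{\beta a}\sum_{\text{slices }g\text{ of }\omega}\Big[b(g)-8\pi\Big(1+\frac1K\Big)\tau a\Big].$$

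By Eq. (13) with $s=2K/(Ma)\to0$, the exponential of twice a single term has free mean at most one when $\lambda$ is large. The increments of either half of a Brownian loop have density at most $2^{3/2}$ with respect to those of free motion, whose slices are independent. The Cauchy–Schwarz inequality therefore bounds the mean of $e^F$ over a free loop of any length by $2^{3/2}$.

It follows that the right-hand side of Eq. (12) is at most $CV/\lambda^3$, with $C$ independent of $K$. Let $B(\eta)$ be the sum of $b$ over all slices of all legs of $\eta$. Since $K$ is arbitrary,

$$\frac{\langle B\rangle}{V}\le\frac{2a}{\lambda}\Big[(1+o(1))\,n_*\lambda^3+o(1)\Big]. \tag{14}$$

Equation (3) gives $n_*=\sum_kz_*^kd_k$, where

$$d_k=\frac1V\int dx\int dW^{k\beta}_{xx}\big\langle e^{-U(\omega|\eta)}\big\rangle\ge0 .$$

For a lower bound we drop $v_-$ from $U(\omega|\eta)$. We then use $e^{-\sum U_i}\ge1-\sum(1-e^{-U_i})$, where $i$ runs over the interacting pairs of slices. At fixed $k$, the first term tends to $P_{k\beta}(0)=\lambda^{-3}k^{-3/2}$ as $V\to\infty$.

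In each of the other terms we start the loop at the marked slice and bound the connecting heat kernels by their maxima, as in Ref. [6]. The pairs that involve $\eta$ contribute at most $kP_{k\beta-\tau}(0)\langle B\rangle/V$. The pairs within $\omega$ contribute at most

$$\frac k2\sum_{m=1}^{k-1}8\pi\beta a(\tau)\,P_{m\beta-\tau}(0)\,P_{(k-m)\beta-\tau}(0).$$

Each shift by $\tau$ costs at most a factor $(1-1/M)^{-3/2}$. The sum over $m$ is controlled by

$$\sum_{m=1}^{k-1}\Big(\frac1m+\frac1{k-m}\Big)^{3/2}\le2\zeta+Ck^{-1/2},$$

which follows from $(s+t)^{3/2}\le s^{3/2}+Ct\sqrt s$ for $t\le s$.

We may assume $n_*\lambda^3\le\zeta$, since otherwise Eq. (16) below is immediate. Using Eq. (14) and $1-z_*^k\le2k\delta$, we obtain for $V\to\infty$

$$\lambda^3k^{3/2}z_*^kd_k\ge1-kh-C\frac a\lambda\sqrt k,\qquad h=\big(4\zeta+o(1)\big)\frac a\lambda, \tag{15}$$

with the $o(1)$ uniform in $k$.

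We use Eq. (15) for $k\le1/h$, and only $d_k\ge0$ for longer loops. References [5,6] keep the linear estimate for all $k$ and must damp the long loops with a smaller fugacity, which is why their coefficient is larger. The last term in Eq. (15) sums to $O[(a/\lambda)\ln(\lambda/a)]$, while

$$\sum_kk^{-3/2}\min(1,kh)\le\int_0^\infty t^{-3/2}\min(1,th)\,dt=4\sqrt h .$$

Hence

$$\liminf_{V\to\infty}\,n_*\lambda^3\ge\zeta-\big(8+o(1)\big)\Big(\frac{\zeta a}{\lambda}\Big)^{1/2}. \tag{16}$$

Finally, we translate this into a bound on the temperature. The density increases with $z$. A gas whose degeneracy parameter $w=n\lambda^3=\zeta(T_0/T)^{3/2}$ lies below the right-hand side of Eq. (16) therefore has $z<z_*$ for large $V$, and Eq. (10) applies.

Given $\epsilon'>0$, choose $\lambda_0$ so that for $\lambda\ge\lambda_0$ Eq. (10) holds, the $o(1)$ in Eq. (16) is below $\epsilon'$, and the right-hand side of Eq. (16) exceeds $\zeta/2$. It then suffices that either $w\le\zeta/2$ or

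$$w+(8+\epsilon')\,\zeta^{1/2}(an^{1/3})^{1/2}\,w^{-1/6}<\zeta .$$

For small $n$ the left-hand side increases with $w\ge\zeta/2$. Expanding about $w=\zeta$ shows that Eq. (2) implies this condition, once $\epsilon'$ and $n$ are small enough.

The high temperatures with $\lambda\le\lambda_0$ remain. Here the crude bound $A_k\le k\beta W_m$ gives exponential decay for $z\le z_0=\frac12e^{-\beta_0W_m}$, where $\beta_0=\lambda_0^2/4\pi$. Fill the box with cubes of side $\lambda_0$ separated by gaps $R_0$, and allow each cube to hold at most one particle. This gives $\ln Z(z_0)\ge cV\ln(1+c/\lambda^3)$ for large $V$.

By Eq. (11), $\ln Z(z_1)$ is at most half of this lower bound if $z_1=c_1\lambda^3$ and $c_1$ is small. Convexity of $\ln Z$ in $\ln z$ then bounds the density at $z_0$ from below by

$$\frac{c\,\ln(1+c/\lambda^3)}{2\ln(z_0/c_1\lambda^3)} .$$

This has a positive infimum over $\lambda\le\lambda_0$. Taking $n_0$ below it completes the proof.

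In summary, we have shown that

$$\limsup_{n\to0}\frac{T_c/T_0-1}{(an^{1/3})^{1/2}}\le\frac{16}{3\zeta(3/2)^{2/3}}=2.8117\ldots$$

for a class of potentials that includes attractive wells and van der Waals tails. In terms of the full scattering length $a_v\ge a/2$, the coefficient is at most 3.98 throughout this class. For repulsive potentials it is smaller than that of Ref. [6] by a factor $(2/\pi)^{1/2}$. This excludes Huang's asymptotic law, which Ref. [6] left undecided.

The result is an upper bound only, and it establishes neither the sign of the shift nor the expected linear law. It also does not cover wells deep enough to bind molecules, such as those of the alkali atoms, for which the gas is only metastable.
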